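\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rems}[theorem]{Remarks}
\newtheorem{examps}[theorem]{Examples}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\Env}{\mathcal{U}}

\begin{document}
\title{On the Carnot groupoid of a differential operator\\ and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
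We show that every linear differential operator with smooth coefficients determines, on a dense open set, a canonical Lie filtration, and hence a symbol on a bundle of nilpotent groups. Our main theorem says that a scalar operator of any order satisfies the maximum principle up to a constant at a point of this set if and only if this symbol satisfies the Rockland condition with parameter.

This is a converse to the theorems of Hörmander and Helffer--Nourrigat in which no vector fields, weights or groups are given in advance. It leads to an intrinsic characterisation of the operators which are maximally hypoelliptic on a dense open set.
\end{abstract}

\section*{Introduction}
Hörmander \cite{Hor} proved that a sum of squares of vector fields is hypoelliptic when their brackets span the tangent space. Rothschild and Stein \cite{RS} explained this by approximating the operator by an invariant operator on a nilpotent group. For homogeneous invariant operators of any order, Helffer and Nourrigat \cite{HN} showed that hypoellipticity is decided by Rockland's condition \cite{Roc} on unitary representations.

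The passage from groups to filtered manifolds is provided by the Carnot groupoid of Choi--Ponge \cite{CP} and van Erp--Yuncken \cite{EY1}. Mohsen \cite{Moh} obtained this groupoid from that of Connes by repeated deformations to the normal cone. It defines a pseudo-differential calculus \cite{EY2} in which Rockland operators have parametrices \cite{DH}. Androulidakis, Mohsen and Yuncken \cite{AMY} extended the theory to singular filtrations.

In these works the filtration is part of the data. This leaves two questions. Can the filtration be read off from the operator? And is nilpotent geometry forced on us, or could an operator have equally good kernels for some quite different reason? We answer both questions on a dense open set. The property that turns out to force nilpotent geometry is a weak form of the maximum principle.

\smallskip

Let $P$ be a differential operator with smooth complex coefficients on a manifold $M$. We say that $P$ satisfies \emph{the maximum principle up to a constant} at $x\in M$ if there are a neighbourhood $V$ of $x$ and constants $C,\lambda_0$ such that
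\begin{equation}\label{M}\tag{M}
\lambda\,|u(x)|\le C\,\|(P+\lambda)u\|_\infty,\qquad u\in C_c^\infty(V),\ \lambda\ge\lambda_0 .
\end{equation}
Hörmander's operators $X_0-\sum X_j^2$ satisfy \eqref{M} with $C=1$, by the usual maximum principle. Allowing a constant brings in operators of every order, for instance strongly elliptic ones \cite{Ste}. The inequality holds as soon as $e^{-tP}$ is uniformly bounded in the supremum norm for $t\le1$. In particular it holds if the heat kernel has Gaussian bounds for any doubling metric whatsoever. The choice of norm matters: the $L^2$ analogue of \eqref{M} is true for every nonnegative operator.

Our Lie filtrations $(H^a)_{a\ge0}$ have positive real weights, and they may stop at a foliation instead of exhausting $TM$. We call $H$ \emph{admissible} if $P$ has weighted order at most $1$. The symbol $\sigma_x(P)$ is then an invariant operator on the osculating group $G_x$. We say that $P$ is \emph{Rockland with parameter} at $x$ if $d\pi(\sigma_x(P))+\lambda$ is injective for all irreducible unitary representations $\pi$ of $G_x$ and all $\lambda\ge0$, except when $\pi$ is trivial and $\lambda=0$.

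\begin{thmx}\label{A}
Let $P$ be a differential operator of order at most $m\ge1$ between vector bundles on a manifold $M$ of dimension $n$. There are a dense open set $U\subseteq M$ and an admissible Lie filtration $H$ on $U$ with the following properties.
\begin{enumerate}
\item For every $x\in U$, the symbol $\sigma_x(P)$ is not tangent to any proper connected subgroup of $G_x$.
\item If $H'\neq H$ is an admissible filtration on a connected open subset of $U$, then $H^c\subseteq H'^c$ for the least $c$ at which they differ. This property determines $H$.
\item The weights $w_1\le w_2\le\cdots$ of $H$ satisfy $w_i\in (m!)^{-i}\Z$ and $w_i\le 2^{i-1}$.
\item If $P$ is Rockland for some admissible filtration on an open subset of $U$, then this filtration is $H$.
\end{enumerate}
\end{thmx}

We call $H$ the \emph{canonical filtration} of $P$. It is computed from the coefficients of $P$ by finitely many differentiations and operations of linear algebra. Our main result is the following.

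\begin{thmx}\label{B}
Let $P$ be a scalar operator and $x\in U$. Then $P$ satisfies \eqref{M} at $x$ if and only if it is Rockland with parameter at $x$ for its canonical filtration.

Consequently, $P$ satisfies \eqref{M} at all points of some dense open set if and only if some dense open set carries a Lie filtration for which $P$ is Rockland with parameter.
\end{thmx}

The substance of the theorem is the direction ``only if''. Its hypothesis involves no vector fields, no symmetry and no gain of derivatives. Its conclusion contains a foliation, a filtration of the leaves with rational weights, and the Rockland condition.

Here are two consequences. Suppose that $P$ has no local first integral and that $e^{-tP}$ is uniformly bounded in the supremum norm for $t\le1$. Then $P$ is maximally hypoelliptic on a dense open set. The same holds for an operator $\partial_t+P(t)$ without local first integrals whose Cauchy problem is well posed in that norm (Corollary \ref{cor heat}). Secondly, a version of Theorem \ref{B} for systems characterises the operators $D$ between arbitrary bundles which are Rockland on a dense open set, by inequalities for $D^*D$ that mention no filtration (Corollary \ref{cor intrinsic}).

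Our results say nothing at the points outside $U$, and some restriction of this kind is necessary. We give a nonnegative operator of order four which satisfies \eqref{M} and a bracket condition everywhere, and which is not hypoelliptic. So Hörmander's theorem extends to higher order on a dense open set, but not at every point.

\smallskip

The proofs go as follows. The symbol of $P$ on a Carnot groupoid is tangent to a smallest subgroupoid of the fibre at $0$. Starting from the tangent groupoid, we deform to the normal cone of this subgroupoid, as in \cite{Moh}, and we repeat. The process becomes stationary after a number of steps depending only on $m$ and $n$. This gives Theorem \ref{A}. The inequality \eqref{M} passes to the fibre at $0$, where it says that $\sigma_x(P)+1$ has a left inverse which is a finite measure. Tightness of this measure gives the Rockland condition for characters. A version of Wiener's lemma then gives it for the other representations.

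\smallskip

For a filtration which is \emph{given}, maximal hypoellipticity is known to be equivalent to suitable heat kernel bounds. See ter Elst and Robinson \cite{ER} for Lie groups, and Street \cite[Theorem 8.1.1]{Str} for Hörmander vector fields. These are the closest earlier results, and the direction ``if'' of Theorem \ref{B} is in their spirit. The idea of turning an estimate in the supremum norm into a finite measure, and deducing rigidity from it, is classical for constant coefficients; see de Leeuw--Mirkil \cite{dLM}, Thomée \cite{Tho} and Brenner \cite{Bre}. Langer and Maz'ya \cite{LM} showed that contractivity in $L^p$, $p\ne2$, forces order at most two. Finally, the extremal property in Theorem \ref{A} is analogous to those defining Catlin's multitype \cite{Cat} and the weighted centres of Abramovich, Temkin and W\l odarczyk \cite{ATW}.

\smallskip

Section \ref{s prelim} fixes the notation and states the results that we quote. Section \ref{s group} treats homogeneous operators on a group. In Section \ref{s canonical} we prove Theorem \ref{A}; this section is independent of Section \ref{s group}. In Section \ref{s max} we prove Theorem \ref{B} and its corollaries, and we close with the example of order four.

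\section{Preliminaries}\label{s prelim}
\subsection{Lie filtrations and symbols}
Vector fields and Lie algebras are real. We write $\Env(\g)$ for the complexified enveloping algebra, identified with the left-invariant differential operators on the simply connected group $G$. Ranks and weights are allowed to depend on the connected component.

\begin{dfn}
A \emph{Lie filtration} is an increasing family $(H^a)_{a\ge0}$ of subbundles of $TM$, right-continuous with finitely many jumps, such that $H^0=0$ and
$$[\Gamma(H^a),\Gamma(H^b)]\subseteq\Gamma(H^{a+b}).$$
Its \emph{weights} are the jumps, repeated according to the rank of $H^a/H^{<a}$. The union of the $H^a$ is an integrable subbundle. We call $H$ \emph{full} if this union is $TM$.
\end{dfn}

The osculating algebra $\g_x=\bigoplus_a H^a_x/H^{<a}_x$ is a graded nilpotent Lie algebra. Its dilations $\delta_t$, $t>0$, act by $t^a$ in degree $a$, and they act on $G_x$ as well.

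Let $X_1,\dots,X_n$ be a local frame adapted to $H$, where $X_i$ has weight $w_i$. If $H$ is not full, the fields transverse to its foliation get the weight $\infty$. Put $X^\alpha=X_1^{\alpha_1}\cdots X_n^{\alpha_n}$ and $[\alpha]=\sum\alpha_iw_i$. In local trivialisations, a differential operator is uniquely a finite sum $P=\sum c_\alpha X^\alpha$ with matrix coefficients. It has \emph{$H$-order at most $a$} if $c_\alpha=0$ whenever $[\alpha]>a$. Its symbol of order $a$ is then
$$\sigma^a_x(P)=\sum_{[\alpha]=a}c_\alpha(x)X^\alpha,$$
a matrix over $\Env(\g_x)$. These notions do not depend on the frame, and the symbol is compatible with products and formal adjoints. The filtration is \emph{admissible} if $P$ has $H$-order at most $1$, and we then write $\sigma_x=\sigma^1_x$.

\begin{dfn}
A matrix $A$ over $\Env(\g)$, homogeneous of degree $1$, is \emph{Rockland} if $d\pi(A)$ is injective on smooth vectors for every nontrivial irreducible unitary representation $\pi$. A square matrix is \emph{Rockland with parameter} if, in addition, $d\pi(A)+\lambda$ is injective for all irreducible $\pi$ and all $\lambda>0$. We apply the same words to $P$ at $x$ when they apply to $\sigma_x(P)$.
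\end{dfn}

By the Poincaré--Birkhoff--Witt theorem, $\Env(\kk_1)\cap\Env(\kk_2)=\Env(\kk_1\cap\kk_2)$ for subalgebras $\kk_1,\kk_2\subseteq\g$. Hence there is a smallest subalgebra $\kk$ such that $A$ has entries in $\Env(\kk)$. We say that $A$ \emph{generates} $\kk$. Since $A$ is homogeneous, $\kk$ is graded. Part 1 of Theorem \ref{A} means that $\sigma_x(P)$ generates $\g_x$.

For $b>0$, the \emph{truncation} $H[b]$ is the full Lie filtration equal to $H^a$ for $a<b$ and to $TM$ for $a\ge b$. It is admissible if $H$ is. If $b$ exceeds all the weights of $H$, then its osculating group is the product of $G_x$ with an abelian group, and $\sigma_x(P)$ is unchanged.

\subsection{Restriction to the fibre at zero}
Let $P$ act on sections of a bundle of rank $r$. Condition \eqref{M} makes sense as it stands. We need a second condition, which says that $P$ controls all the components of a section equally well. We say that $P$ satisfies \eqref{I} at $x$ if, in some trivialisation over a neighbourhood $V$ of $x$,
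\begin{equation}\label{I}\tag{I}
\|P(Bu)\|_2\le C|B|\,\big(\|Pu\|_2+\|u\|_2\big),\qquad B\in M_r(\C),\ u\in C_c^\infty(V,\C^r).
\end{equation}
\emph{For scalar operators \eqref{I} is always true.}

\begin{prop}\label{limit}
Let $H$ be admissible and $A=\sigma_x(P)$. Suppose that \eqref{I} holds at $x$, and that \eqref{M} holds at $x$ for a sequence of values of $\lambda$ tending to infinity. Then for $u\in C_c^\infty(G_x,\C^r)$ and $B\in M_r(\C)$,
\begin{equation}\label{model}
|u(e)|\le C\|(A+1)u\|_\infty,\qquad \|A(Bu)\|_2\le C|B|\,\|Au\|_2 .
\end{equation}
\end{prop}
\begin{proof}
Suppose first that $H$ is full. Identify $G_x$ with $\R^n$ by exponential coordinates, and put $\Phi_t(y)=\exp(\sum t^{w_i}y_iX_i)(x)$. These are the charts of the Carnot groupoid. As $t\to0$, the field $\Phi_t^*(t^{w_i}X_i)$ converges in $C^\infty$ on compact sets to the left-invariant field defined by $X_i$; see \cite{CP,EY1}. Hence $\Phi_t^*(tP)\to A$. Apply \eqref{M} with $\lambda=1/t$, and \eqref{I}, to $u\circ\Phi_t^{-1}$, and multiply by $t$. The pulled back measure, divided by $t^{\sum w_i}$, converges to a Haar measure. The limit is \eqref{model}.

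In general, apply this to $H[b]$ with $b$ large. Then take test functions $u\otimes\psi$, where $\psi$ is a fixed function on the abelian factor with $\psi(0)=\|\psi\|_\infty=1$.
\end{proof}

\subsection{Two known results}\label{s known}
Let $H$ be a full filtration with rational weights. After clearing denominators it is a filtered manifold in the usual sense. Put $d=\sum w_i$, and $\rho(z,z')=\sum|y_i|^{1/w_i}$ when $z'=\exp(\sum y_iX_i)(z)$. The kernels of the calculus of \cite{EY2,DH} have homogeneous expansions. It follows that an operator of order $\mu>-d$ has a kernel which is locally $O(\rho^{-d-\mu})$ off the diagonal, and that this kernel is a locally integrable function if $\mu<0$.

\begin{theorem}[{\cite[Theorem D]{AMY}, \cite[Theorem A]{DH}}]\label{parametrix}
If a differential operator $L$ of $H$-order at most $1$ is Rockland at a point, then it is Rockland on a neighbourhood $W$ of that point. On $W$ there is a properly supported operator $Q$ of order $-1$ in the calculus such that $1-QL$ is smoothing. In particular $L$ is hypoelliptic on $W$, and for every $L'$ of $H$-order at most $1$ one has locally
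$$\|L'u\|_2\le C(\|Lu\|_2+\|u\|_2).$$
\end{theorem}
The last property is called \emph{maximal hypoellipticity}.

Now let $\pi$ be an irreducible unitary representation of a simply connected nilpotent group $G$, and let $Z_\pi$ be the set of $g$ such that $\pi(g)$ is scalar. By Schur's lemma, $Z_\pi$ is the kernel of the adjoint action on $\g/\ker d\pi$. It is therefore a closed connected normal subgroup.

\begin{theorem}[Howe--Moore \cite{HM}]\label{HM}
The absolute values of the matrix coefficients of $\pi$ tend to zero at infinity on $G/Z_\pi$.
\end{theorem}

\section{The case of a homogeneous operator}\label{s group}
\begin{prop}\label{group}
Let $\g$ be a Lie algebra graded by positive rational numbers. Let $A\in M_r(\Env(\g))$ be homogeneous of degree $1$. If $A$ generates $\g$ and satisfies \eqref{model}, then $A$ is Rockland with parameter.
\end{prop}
\begin{proof}
By \eqref{model}, the map $(A+1)u\mapsto u(e)$ is well defined and bounded on a subspace of $C_0(G,\C^r)$. The Hahn--Banach theorem gives a finite measure $\nu$ with values in $M_r(\C)$ such that
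\begin{equation}\label{nu}
u(e)=\int_G d\nu(g)\,\big((A+1)u\big)(g).
\end{equation}
This identity extends to all $u$ which are bounded together with all their left-invariant derivatives. To see this, multiply $u$ by $\psi\circ\delta_{1/R}$, where $\psi\in C_c^\infty(G)$ equals $1$ near $e$, and let $R\to\infty$.

\medskip
\emph{Step 1: characters.} For $\xi\in(\g/[\g,\g])^*$ put $\chi_\xi(\exp X)=e^{i\xi(X)}$ and $A_\xi=\chi_\xi^{-1}A\chi_\xi$. Thus $A_\xi$ is the image of $A$ under the automorphism $X\mapsto X+i\xi(X)$. Its constant term is $a(\xi)=d\chi_\xi(A)$. We claim that $a(\xi)$ is invertible for $\xi\neq0$.

Apply the second inequality in \eqref{model} to $\chi_\xi\,(\psi\circ\delta_{1/R})\,v$, with $v\in\C^r$, and let $R\to\infty$. This gives $|a(\xi)Bv|\le C|B|\,|a(\xi)v|$ for all $B$. So $a(\xi)$ is either invertible or zero.

Suppose that $a(\xi)=0$. Put $\xi_t=\xi\circ\delta_t$. Then $a(\xi_t)=t\,a(\xi)=0$, so we can write
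$$A_{\xi_t}=\sum_{0<[\alpha]\le1}c_\alpha(t)X^\alpha .$$
Applying \eqref{nu} to $\chi_{\xi_t}u$, and then taking $u$ constant, we find
\begin{equation}\label{twist}
u(e)=\int\chi_{\xi_t}\,d\nu\,(A_{\xi_t}+1)u,\qquad\quad\int\chi_{\xi_t}\,d\nu=1 .
\end{equation}
We show that the $c_\alpha$ are bounded. If they are not, then $R_j=\max_\alpha|c_\alpha(t_j)|^{1/[\alpha]}\to\infty$ for some sequence $t_j$. After passing to a subsequence, the operators
$$T_j=\sum R_j^{-[\alpha]}c_\alpha(t_j)X^\alpha$$
converge to some $T\neq0$. For $f\in C_c^\infty(G,\C^r)$, take $u=f\circ\delta_{1/R_j}$ in \eqref{twist}. Then
$$f(e)=\int\chi_{\xi_{t_j}}(g)\,d\nu(g)\,\big((T_j+1)f\big)(\delta_{1/R_j}g).$$
The last factor converges pointwise and boundedly to the constant $(Tf)(e)+f(e)$. Since $\nu$ is finite, the second identity in \eqref{twist} shows that the integral converges to the same constant. Hence $(Tf)(e)=0$ for all $f$, which contradicts $T\ne0$.

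Let $q$ be a common denominator of the weights. The $c_\alpha$ are polynomials in $t^{1/q}$. Being bounded, they are constant, and comparing $t=1$ with $t\to0$ gives $A_\xi=A$. It follows that $A_{s\xi}=A$ for all integers $s$, and so for all real $s$.

If $\xi\ne0$, choose $Y\in\g$ with $\xi(Y)=1$, and write $A=\sum A_jY^j$, where the $A_j$ have entries in $\Env(\ker\xi)$. Then $\sum A_j(Y+is)^j$ is independent of $s$, which forces $A=A_0$. This is impossible because $A$ generates $\g$. The claim is proved.

\medskip
\emph{Step 2: normal subgroups have no mass.} Let $N\neq G$ be a closed normal subgroup which is invariant under dilations. It is connected, and $\bar G=G/N$ is a nontrivial graded group. We claim that $\nu(N)=0$.

Let $\bar A$ be the image of $A$ in the quotient, and let $f\in C_c^\infty(\bar G,\C^r)$. Applying \eqref{nu} to $g\mapsto t^{-1}f(\delta_t\bar g)$ gives
$$t^{-1}f(e)=\int d\nu(g)\,(\bar Af+t^{-1}f)(\delta_t\bar g).$$
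As $t\to\infty$ we obtain $\nu(N)\,(\bar Af)(e)=0$. The group $\bar G$ has a nontrivial character $\chi_\xi$. If $f=\chi_\xi v$ near $e$, then $(\bar Af)(e)=a(\xi)v$. By Step 1 these vectors fill $\C^r$, so $\nu(N)=0$.

\medskip
\emph{Step 3: all representations.} Let $\pi$ be an irreducible unitary representation on $\mathcal H$. Suppose that $(d\pi(A)+\lambda)v=0$, where $v\in\mathcal H^r$ is smooth and $\lambda\ge0$. For $w\in\mathcal H$, the $\C^r$-valued function $\varphi(g)=\langle\pi(g)v,w\rangle$ is bounded with all its left-invariant derivatives, and $(A+\lambda)\varphi=0$. We must show that $\varphi(e)=0$, unless $\pi$ is trivial and $\lambda=0$.

If $\lambda>0$, this follows by applying \eqref{nu} to $\varphi\circ\delta_{1/\lambda}$. Suppose that $\lambda=0$ and that $\pi$ is nontrivial. Then $A(\varphi\circ\delta_t)=0$, so
\begin{equation}\label{harmonic}
\varphi(e)=\int d\nu(g)\,\varphi(\delta_tg),\qquad t>0 .
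\end{equation}
Let $N=\{g:\pi(\delta_tg)=1\text{ for all }t>0\}$. This subgroup satisfies the hypotheses of Step 2. For $g\in N$ we have $\varphi(\delta_tg)=\varphi(e)$. For $g\notin N$ we claim that
\begin{equation}\label{mean}
\lim_{S\to\infty}\frac1S\int_0^S\varphi(\delta_{s^q}g)\,ds=0 .
\end{equation}
The curve $\gamma(s)=\delta_{s^q}g$ is polynomial in exponential coordinates, and $\gamma(0)=e$. If it is not contained in $Z_\pi$, then it tends to infinity in $G/Z_\pi$, and Theorem \ref{HM} gives \eqref{mean}. If it is contained in $Z_\pi$, then $\pi(\gamma(s))=e^{ip(s)}$ for a real polynomial $p$ with $p(0)=0$. Since $g\notin N$, this polynomial is not constant, so $e^{ip}$ has mean value zero. This proves \eqref{mean}.

Averaging \eqref{harmonic} over $t=s^q$ and using dominated convergence, we get $\varphi(e)=\nu(N)\varphi(e)=0$.
\end{proof}

\section{The Carnot groupoid of an operator}\label{s canonical}
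In this section $P$ is as in Theorem \ref{A}, and $\varepsilon=(m!)^{-n}$. The letter $b$ denotes a positive integer multiple of $\varepsilon$.

\subsection{A single deformation}
\begin{dfn}
A \emph{stage of level $b$} is an admissible Lie filtration $H$ on an open set, with $H^b=TM$, such that
\begin{itemize}
\item[(a)] for every $x$, the subalgebra $\kk_x$ generated by $\sigma_x(P)$ contains the part $\g_x^{<b}$ of degree less than $b$;
\item[(b)] the weights $w_1\le\dots\le w_k$ which are less than $b$ satisfy $w_i\in(m!)^{-i}\Z$ and $w_i\le2^{i-1}$.
\end{itemize}
\end{dfn}
All the weights of a stage lie in $\varepsilon\Z$. Since $\kk_x$ is graded, there is a subspace $K_x\subseteq T_xM$ containing $H^{<b}_x$ such that
$$\kk_x=\g_x^{<b}\oplus K_x/H_x^{<b}.$$

\begin{prop}\label{step}
Let $H$ be a stage of level $b$. On a dense open subset of its domain, $K$ is a smooth subbundle, and
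$$H_+^a=\begin{cases}H^a,&a<b,\\ K,&b\le a<b+\varepsilon,\\ TM,&a\ge b+\varepsilon\end{cases}$$
is a stage of level $b+\varepsilon$.
\end{prop}
\begin{proof}
\emph{Smoothness.} The top layer $\z=TM/H^{<b}$ is central in $\g$. Let $X_1,\dots,X_k$ be an adapted local frame of $H^{<b}$. Write $\sigma(P)=\sum X^\alpha p_\alpha$. Each nonzero $p_\alpha$ is a matrix of homogeneous elements of the symmetric algebra $S(\z)_\C$, whose degree $\ell\le m$ satisfies $[\alpha]+\ell b=1$.

The space $K_x/H_x^{<b}$ is the smallest $W\subseteq\z_x$ with two properties: it contains the brackets $[X_i,X_j]$ with $w_i+w_j=b$, and $S(W)_\C$ contains the entries of all the $p_\alpha(x)$. A homogeneous polynomial of degree $\ell\ge1$ lies in $S(W)_\C$ exactly when the real and imaginary parts of its derivatives of order $\ell-1$ lie in $W$. So $K/H^{<b}$ is locally spanned by finitely many smooth sections. Its rank is therefore locally constant on a dense open set, to which we now restrict. Let $k'$ be the rank of $K$.

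\emph{Property (b).} If $k'>k$, the preceding description shows that either $b=w_i+w_j$ with $i,j\le k$, or $b=(1-[\alpha])/\ell$ with $1\le\ell\le m$. In both cases $b\in(m!)^{-k-1}\Z$ and $b\le2^k$. This is (b) for the new weights $w_{k+1}=\dots=w_{k'}=b$.

\emph{Brackets.} Let $a,a'$ be weights of $H_+$. Then $a+a'\in\varepsilon\Z$. The bracket condition is inherited from $H$ if $a+a'<b$, and it is trivial if $a+a'\ge b+\varepsilon$. If $a+a'=b$, it holds because $\kk$ is a subalgebra.

\emph{Admissibility.} We may assume $k'<n$, since otherwise $H_+=H$. Take an adapted frame $X_1,\dots,X_{k'}$ of $K$, complete it by fields $Z_j$, and write $P=\sum c_{\alpha\beta}X^\alpha Z^\beta$. Consider a term which is not identically zero and has $\beta\ne0$. Then $|\beta|\le m$. Moreover $[\alpha]+|\beta|b<1$, because $\sigma_x(P)$ has entries in $\Env(\kk_x)$ at every point. The number $(1-[\alpha])/|\beta|$ lies in $(m!)^{-k'-1}\Z\subseteq\varepsilon\Z$ and exceeds $b$. It is therefore at least $b+\varepsilon$. So $P$ has $H_+$-order at most $1$.

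\emph{Property (a).} Let $\g_+$ be the osculating algebra of $H_+$. Its quotient by the central ideal $TM/K$ is $\kk$. The new symbol is mapped to $\sum_{[\alpha]=1}c_{\alpha0}X^\alpha$, which is the old symbol and generates $\kk$. Hence the subalgebra generated by the new symbol maps onto $\kk$. As it is graded, it contains $\g_+^{<b+\varepsilon}$.
\end{proof}

\subsection{Iteration}
We first note that a Rockland filtration is the smallest admissible one.

\begin{prop}\label{smallest}
Let $H'$ and $H''$ be admissible filtrations on a connected open set. If $P$ is Rockland for $H'$ at every point, then $H'^a\subseteq H''^a$ for all $a$.
\end{prop}
\begin{proof}
We may assume that $H'\ne0$. By using truncations of arbitrarily high level, we may also assume that $H''$ is full. Let $\kappa>0$ be the least number such that $H'^a\subseteq H''^{\kappa a}$ for all $a$. These inclusions induce Lie algebra morphisms $\phi_x:\g'_x\to\g''_x$. By minimality of $\kappa$, some $\phi_x$ is nonzero.

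The operator $P$ has $H''$-order at most $\kappa$, and its symbol of order $\kappa$ is $\phi_x(\sigma'_x(P))$. The nonzero nilpotent algebra $\phi_x(\g'_x)$ has a nontrivial unitary character. Its pull-back to $\g'_x$ is nontrivial, so it does not annihilate $\sigma'_x(P)$. Hence $\phi_x(\sigma_x'(P))\ne0$. Since $H''$ is admissible, $\kappa\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The filtration $H_\varepsilon$ in which all of $TM$ has weight $\varepsilon$ is a stage, because $m\varepsilon\le1$. Proposition \ref{step} produces stages $H_{2\varepsilon},H_{3\varepsilon},\dots$ We stop at the level $b=2^n+\varepsilon$. These finitely many stages are all defined on one dense open set $U$. Put $H^a=H_b^a$ for $a<b$, and $H^a=H_b^{<b}$ for $a\ge b$.

Part 3 is property (b). It shows that the sum of two weights of $H$ is less than $b$, so $H$ is a Lie filtration. Since $b>1$, no field of weight $b$ occurs in $P$, so $H$ is admissible. Part 1 is now property (a).

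Let $H'$ and $c$ be as in part 2. If $c$ is not a weight of $H$, then $H^c=H^{<c}=H'^{<c}\subseteq H'^c$. Otherwise $c$ is one of our levels, and $H'[c]=H[c]=H_c$. Expand $P$ in a frame adapted to $H'$. A monomial which contains a field of $H'$-weight greater than $c$ has $H_c$-order less than $1$. So the symbol of $P$ for $H_c$ has entries in the enveloping algebra of the subalgebra $\g^{<c}\oplus H'^c/H'^{<c}$. By construction $H^c$ is the smallest bundle with this property. Hence $H^c\subseteq H'^c$. Two filtrations which both satisfy part 2 cannot differ, since they would agree at the first place where they do.

If $P$ is Rockland for $H'$, then $H'^a\subseteq H^a$ for all $a$ by Proposition \ref{smallest}. Together with part 2, this gives part 4.
\end{proof}

\begin{rems}
\begin{enumerate}
\item Divide the weights by $\varepsilon$ to make them integers. The Carnot groupoid of $H_\varepsilon$ is the tangent groupoid of Connes. By \cite[Section 3]{Moh}, the Carnot groupoid of $H_{b+\varepsilon}$ is a fibre of the deformation to the normal cone of the Carnot groupoid of $H_b$ along $\exp(\kk)\times\{0\}$. The proof above is thus the construction of \cite{Moh}, with the subgroupoid chosen at each step by the operator.
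\item In a chart, all the frames can be chosen with coefficients which are rational functions of the real and imaginary parts of the coefficients of $P$ and their derivatives. So if $P$ is real analytic, the complement of $U$ is locally contained in a proper analytic subset.
\end{enumerate}
\end{rems}

\section{The maximum principle}\label{s max}
Theorem \ref{B} is the case $r=1$ of the next theorem. Its last sentence follows by part 4 of Theorem \ref{A}.

\begin{theorem}\label{main}
Let $P$ act on sections of a vector bundle, let $H$ be its canonical filtration, and let $x\in U$.
\begin{enumerate}
\item Suppose that \eqref{I} holds at $x$, and that \eqref{M} holds at $x$ for a sequence of values of $\lambda$ tending to infinity. Then $P$ is Rockland with parameter at $x$.
\item Suppose that $P$ is Rockland with parameter at $x$. Then \eqref{M} holds at $x$. If $H$ is full near $x$, then \eqref{I} holds at $x$, and \eqref{M} holds with uniform constants at all nearby points.
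\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{A}, the weights are rational and $\sigma_x(P)$ generates $\g_x$. So part 1 follows from Propositions \ref{limit} and \ref{group}.

We prove part 2. The operator $P$ is tangent to the foliation of $H$, and it suffices to prove \eqref{M} on the plaque through $x$. We may therefore assume that $H$ is full. Then \eqref{I} follows from Theorem \ref{parametrix} with $L=P$ and $L'=PB$.

For \eqref{M} we add variables, following Agmon \cite{Agm}. Give the directions of $\R^3$ the weight $1/2$, and consider
$$L=P-\Delta_s\qquad\text{on }M\times\R^3 .$$
The irreducible representations of $G_x\times\R^3$ are the $\pi\otimes e^{i\eta\cdot s}$, and they send the symbol of $L$ to $d\pi(\sigma_x(P))+|\eta|^2$. So $L$ is Rockland at $(x,0)$. Take $W$ and $Q$ from Theorem \ref{parametrix}. Choose a neighbourhood $V$ of $x$, and $\psi\in C_c^\infty(\R^3)$ equal to $1$ near $0$, such that $V\times\operatorname{supp}\psi$ is relatively compact in $W$.

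The sum $d$ of the weights is at least $3/2$. By Section \ref{s known}, the kernels of $Q$ and of $\partial_{s_1}^3Q$ are $O(\rho^{1-d})$ and $O(\rho^{-d-1/2})$ respectively. Here $\rho((y,s),(y',s'))=\rho(y,y')+|s-s'|^2$. For $y\in V$ and small $h>0$, consider the third difference
$$\Lambda_{y,h}F=\sum_{j=0}^3(-1)^j\binom3jF\big(y,(jh,0,0)\big).$$
Let $f$ be supported in $V\times\operatorname{supp}\psi$. Split the integral defining $\Lambda_{y,h}Qf$ according to whether the distance $\rho$ from $(y,0)$ is less than $36h^2$ or not. On the first region estimate the four terms separately, and on the second use Taylor's formula. Uniformly in $y$, this gives
\begin{equation}\label{third}
|\Lambda_{y,h}Qf|\le C\|f\|_\infty\Big(\int_{\rho\le Ch^2}\rho^{1-d}+h^3\int_{\rho\ge h^2}\rho^{-d-1/2}\Big)\le Ch^2\|f\|_\infty .
\end{equation}

Now let $u$ be a test section on $V$, let $\tau=\sqrt\lambda$ be large, and put $F(y,s)=u(y)\psi(s)e^{i\tau s_1}$. Then
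$$\|LF\|_\infty\le C\|(P+\lambda)u\|_\infty+C\tau\|u\|_\infty .$$
With $h=\pi/\tau$ we have $\Lambda_{y,h}F=8u(y)$. Since $1-QL$ is smoothing, $|\Lambda_{y,h}(1-QL)F|\le Ch^3\|u\|_\infty$. Combining these facts with \eqref{third} and taking the supremum over $y$, we get
$$\|u\|_\infty\le C\lambda^{-1}\|(P+\lambda)u\|_\infty+C\lambda^{-1/2}\|u\|_\infty .$$
For large $\lambda$ the last term is absorbed by the left side.
\end{proof}

A \emph{local first integral} of $P$ is a smooth real function $f$ on a nonempty open set, with $df\ne0$ and $[P,f]=0$. If $P$ has none, then every admissible filtration is full, because a transverse coordinate of its foliation commutes with $P$. For Hörmander's operators, the absence of local first integrals is the bracket condition on a dense open set.

\begin{cor}\label{cor heat}
Let $P$ be a scalar operator which satisfies one of the following conditions.
\begin{enumerate}
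\item An extension of $-P|_{C_c^\infty}$ generates a strongly continuous semigroup $T_t$ on $C_0(M)$.
\item An extension of $-P|_{C_c^\infty}$ generates a strongly continuous semigroup $T_t$ on $L^2(M)$, and $\|T_tf\|_\infty\le C\|f\|_\infty$ for $t\le1$ and $f\in L^2\cap L^\infty$.
\item The manifold is a product $\R\times M'$, the operator is $P=\partial_t+P'(t)$, and test functions satisfy
$$\|u(t)\|_\infty\le C\int_{-\infty}^t\|(Pu)(s)\|_\infty\,ds .$$
\end{enumerate}
Then $P$ is Rockland with parameter at every point of $U$. If $P$ has no local first integral, then $U$ is a filtered manifold on which $P$ is maximally hypoelliptic.
\end{cor}
\begin{proof}
In the first two cases $\|T_tf\|_\infty\le Ce^{\omega t}\|f\|_\infty$ for some $\omega$, and $u=\int_0^\infty e^{-\lambda t}T_t(P+\lambda)u\,dt$ for large $\lambda$. In the third case, apply the hypothesis to $e^{\lambda t}u$. Each time we obtain \eqref{M} at every point. Theorems \ref{main} and \ref{parametrix} finish the proof.
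\end{proof}

The next statement applies to all Rockland operators, including overdetermined ones and those of nonzero index. Adjoints are taken for any smooth density and Hermitian metrics.

\begin{cor}\label{cor intrinsic}
For a differential operator $D$ between vector bundles, the following are equivalent.
\begin{enumerate}
\item Some dense open set carries a full Lie filtration for which $D$ is Rockland.
\item The operator $D$ has no local first integral, and $D^*D$ satisfies \eqref{M} and \eqref{I} at all points of some dense open set.
\end{enumerate}
\end{cor}
\begin{proof}
Assume 1. If $f$ were a local first integral, then $D$ would be tangent to the level sets of $f$. The filtration consisting of $\ker df$ with a small weight would then be admissible, contradicting Proposition \ref{smallest}. After halving the weights, the symbol of $D^*D$ is nonnegative in every representation and injective in the nontrivial ones. So $D^*D$ is Rockland with parameter. Now apply part 4 of Theorem \ref{A} and Theorem \ref{main}.

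Assume 2. By Theorem \ref{main}, $D^*D$ is Rockland on a dense open set for its canonical filtration $H$. We work locally on this set. Let $b>1$ exceed all the weights, and let $a$ be the exact $H[b]$-order of $D$. An invariant operator $A$ with $A^*A=0$ vanishes, so $\sigma^{2a}(D^*D)=\sigma^a(D)^*\sigma^a(D)$ is not identically zero. Hence $a\le1/2$, and $D$ has $H$-order at most $1/2$. Its symbol $\sigma^{1/2}(D)$ is injective in every representation in which $\sigma(D^*D)$ is. So $D$ is Rockland after doubling the weights. The filtration is full because $D$ has no local first integral.
\end{proof}

\begin{examps}
\begin{enumerate}
\item For $\partial_t+x\partial_y+\partial_x^4$, the construction finds $\partial_x$ at level $1/4$, then $\partial_t+x\partial_y$ at level $1$, then their bracket at level $5/4$. The osculating group is the Heisenberg group. Taking real parts shows that the symbol is Rockland with parameter, so \eqref{M} holds.
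\item The operator $P=-\partial_x^6+\partial_x^4\partial_y^4-\partial_y^6$ is nonnegative and hypoelliptic. Both its canonical weights are $1/8$, and its symbol $\partial_x^4\partial_y^4$ is not Rockland. So \eqref{M} fails at every point, and it still fails after adding any operator of order at most seven.
\item The system $(-\Delta)\oplus\Delta^2$ satisfies \eqref{M}, but its symbol $0\oplus\Delta^2$ is not Rockland. So \eqref{I} cannot be omitted for systems.
\end{enumerate}
\end{examps}

\paragraph{Singular points.} On $\R^2$ put
$$\mathcal L=-\partial_x^2-x^2\partial_y^2,\qquad L=\mathcal L+3i\partial_y,\qquad P=L^2 .$$
The operator $P$ is nonnegative, and it is elliptic for $x\ne0$. Its iterated commutators with the coordinates include $24\partial_x$ and $8x^2\partial_y-12i$, whose vector field parts satisfy Hörmander's condition at every point.

\begin{prop}
The operators $e^{-tP}$ are uniformly bounded in the supremum norm, so $P$ satisfies \eqref{M} everywhere. However, $Pu=0$ has a bounded discontinuous solution.
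\end{prop}
\begin{proof}
A direct computation shows that $L$ annihilates $xF(x^2/2-iy)$ for holomorphic $F$. Take $F(\zeta)=(\zeta+\delta)^{-1/2}$ and let $\delta\to0^+$. The limit $x(x^2/2-iy)^{-1/2}$ is a bounded distributional solution, and it is discontinuous at the origin.

By homogeneity, it remains to bound $e^{-P}$. The Fourier transform in $y$ and the Hermite expansion in $x$ diagonalise $(\mathcal L,-i\partial_y)$. The joint eigenvalues are $(\mu,\eta)=((2k+1)|\eta|,\eta)$, and $L$ acts by $\mu-3\eta$. The kernel of $L$ corresponds to $k=1$, $\eta>0$. The projection $\Pi$ onto it has the integral kernel
$$c\int_0^\infty xx'\,\eta^{3/2}e^{-\eta(x^2+x'^2)/2+i\eta(y-y')}\,d\eta
=c'\,xx'\Big(\frac{x^2+x'^2}{2}-i(y-y')\Big)^{-5/2}.$$
For $x\neq0$, its $L^1$ norm in $(x',y')$ is a constant times $\int|xx'|(x^2+x'^2)^{-3/2}dx'=2$. So $\Pi$ is bounded in the supremum norm.

Let $\theta(\eta)\ge0$ be smooth, zero near $0$, and equal to $\eta^2$ for $|\eta|\ge1$. Let $\chi\ge0$ be a test function on $(-1,1)$ with $\chi(0)=1$. Then
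$$\phi(\mu,\eta)=\exp\big(-(\mu-3\eta)^2-\theta(\eta)\chi(\mu/\eta-3)\big)$$
is a Schwartz function on $\R^2$. Comparing joint eigenvalues gives
$$e^{-P}=\phi(\mathcal L,-i\partial_y)+\Pi\,\big(1-e^{-\theta(-i\partial_y)}\big).$$
The second term is bounded in the supremum norm, because $e^{-\theta}$ is a Schwartz function. For the first term, note that the flows of $\partial_x$ and $x\partial_y$ define a measure preserving action of the Heisenberg group on $\R^2$. On that group, a Schwartz function of the sub-Laplacian and the central derivative is convolution with a Schwartz function \cite[Theorem 5.5]{ADR}. The first term is the integral of the action against this function, so it is bounded too.
\end{proof}

\end{document}
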